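\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\bar a}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Fixed-Width Analysis of the Metropolis Algorithm\\ from Its Own Output}
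\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nonasymptotic error bound for the Gaussian random walk Metropolis algorithm that is computed from the run itself. It is valid for every log-concave target, in every dimension, for every proposal covariance and every starting point. It involves only the observed range of the trajectory and of the log-density, the empirical covariance and the holding times. No drift, minorization, smoothness, strong convexity or warm start constants are required, and the integrand may be unbounded. Let $\Sigma$ be the covariance of the target, in units of the proposal. For bounded integrands, the resulting stopping rule achieves $(\eps-\alpha)$-approximation after an order of $\|\Sigma\|/\eps^2+\tr\Sigma/\eps$ accepted moves beyond the true burn-in time, up to logarithms and a function of the acceptance rate. The leading term matches the worst-case asymptotic variance. The proof rests on dimension-free estimates for the chain of accepted moves and for its holding times. No such rule exists for the larger class of unimodal targets.
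\end{abstract}

\section{Introduction}

\subsection{The Fixed-Width Problem}

Let $\pi$ be a distribution on $\R^d$ whose density is known up to a constant factor, and suppose that $I=\pi f$ is to be computed by Markov chain Monte Carlo (MCMC). The fixed-width problem is to decide when to stop, so that the estimate $\hat I$ satisfies the $(\eps-\alpha)$-approximation
\begin{equation}\label{eq:goal}
P(|\hat I-I|\le\eps)\ge 1-\alpha .
\end{equation}

The thesis of \L{}atuszy\'nski \cite{Lat} develops the two standard answers. The first is to estimate the asymptotic variance and to stop when a normal confidence interval is short enough \cite{GW,JHCN}, \cite[Ch.~4]{Lat}. This needs only the output, and asymptotically valid intervals are known under weak conditions \cite{Atc}. But the guarantee is a limit theorem for a fixed chain, and the user does not learn how small $\eps$ has to be. The second answer is to derive (\ref{eq:goal}) from a drift and minorization condition or from a spectral gap \cite[Ch.~5]{Lat}, \cite{LMN,Rud}. This is valid for every $\eps$. But the user must first establish the constants, and those that can be established may be useless in high dimension \cite{QH}. The quantitative analysis of termination rules in \cite{PYZ} also starts from such constants.

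One would like a rule that needs only the output and is valid for every $\eps$. Convergence diagnostics are used as if they were such rules, although a chain can look stationary long before it is \cite{Gey,CC}, and testing convergence is computationally hard in general \cite{BBM}. Rigorous a posteriori guarantees are known in special situations. Coupling from the past \cite{PW} requires control of all starting points at once, for example through monotonicity. The empirical intervals of \cite{HK} apply to finite reversible chains, and require a run longer than the reciprocal of the smallest stationary probability. The coupling bounds of \cite{BJV} are expectations that must themselves be estimated.

For log-concave targets there is an extensive a priori theory of Metropolis algorithms, see \cite{KLS,LV,ALPW}. It assumes known geometric bounds, such as inner and outer radii or smoothness and convexity constants, together with a step size chosen accordingly and a controlled start. We know of no earlier result that certifies an arbitrary run of the Metropolis algorithm on $\R^d$ from its output.

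\subsection{Overview of the Results}

We obtain such a certificate for all log-concave targets. Run the algorithm for $3n$ accepted moves, and average $f$ over the last third of them to get $\hat I_n$. Let $D_n$ be the range of the states and of the log-density over the last two thirds. Let $\Lambda_n$ be $d$ plus the largest eigenvalue of the empirical covariance, and let $V_n$ be the mean square of the holding times. Put $L_n=\log(end/\alpha)$ and $K_n=\exp\{C_0\log^2(eV_n)\}$, where $C_0$ is an absolute constant. Theorem \ref{thm:main} says that for bounded $f$, with probability at least $1-\alpha$ and for all $n$ simultaneously,
\begin{equation}\label{eq:intro}
n\ge K_nD_n^2L_n^4\qquad\Longrightarrow\qquad|\hat I_n-I|\le K_nL_n\|f\|_\infty\sqrt{\Lambda_n/n}.
\end{equation}
A weighted norm replaces $\|f\|_\infty$ when $f$ is unbounded. Thus, if moves are accepted regularly and the trace stays in a region for much longer than it would take to diffuse across it, then the chain has converged.

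A run could mislead us in two ways. Most of the mass of $\pi$ could lie outside the visited region, or it could lie in states that are entered very rarely and then held for a very long time. We exclude the first possibility by comparing the run with a chain confined to a box, which mixes from every state. We exclude the second by new inequalities for the acceptance probability.

In Section \ref{sec:prelim} we fix the setting and list the tools. Sections \ref{sec:jump} and \ref{sec:hold} treat the accepted moves and the holding times. The main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:cost} we bound the cost of the stopping rule and show that its leading term is sharp. Section \ref{sec:ex} contains examples.

\section{The Jump Chain and Preliminary Facts}\label{sec:prelim}

\begin{assu}\label{ass}
The target $\pi$ has a density proportional to $p=e^{-U}$, where $U:\R^d\to(-\infty,\infty]$ is convex and lower semicontinuous, and $0<\|p\|_1<\infty$. The starting point satisfies $p(X_0)>0$.
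\end{assu}

This is our only assumption, and it is in force throughout. Given $X_t$, the algorithm draws independent $Z_{t+1}\sim N(0,\Id)$ and $E_{t+1}\sim\mathrm{Exp}(1)$. It moves to $X_t+Z_{t+1}$ if
\[
U(X_t+Z_{t+1})\le U(X_t)+E_{t+1},
\]
and otherwise stays at $X_t$. Any nonsingular proposal covariance is reduced to this case by a linear change of variables, and we measure lengths and covariances in the new coordinates. In particular $\Sigma=\Cov_\pi$ is expressed in units of the proposal.

We write $Z$ for a standard normal vector, $\varphi$ for its density, $\Phi$ for the standard normal distribution function and $B$ for the unit ball. The letters $C,c$ denote positive absolute constants that may change from line to line. The level sets $\Omega_h=\{U\le h\}$ are compact and convex, have diameter $O(1+|h|)$, and have interior points when $h>\min U$.

The acceptance probability and the acceptance rate are
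\[
a(x)=\int\min\{1,p(y)/p(x)\}\varphi(y-x)\,dy>0,\qquad \ab=\pi a .
\]
Let $Y_0=X_0,Y_1,Y_2,\dots$ be the successive accepted states, and let $W_k\ge1$ be the number of steps spent at $Y_k$. The \emph{jump chain} $(Y_k)$ is Markov, with kernel
\[
Q(x,dy)=a(x)^{-1}\min\{1,p(y)/p(x)\}\varphi(y-x)\,dy .
\]
Given the jump chain, the $W_k$ are independent and geometric with means $1/a(Y_k)$ (cf.\ \cite{DR}). The kernel $Q$ is reversible with respect to $\mu=a\pi/\ab$. Indeed,
\[
\nu(dx,dy):=\mu(dx)Q(x,dy)=\frac{\min\{p(x),p(y)\}\varphi(y-x)}{\ab\|p\|_1}\,dx\,dy .
\]
Note that $\mu\le\pi/\ab$, and that in stationarity
\begin{equation}\label{eq:W}
E\,W_kg(Y_k)=\pi g/\ab,\qquad EW_k^2\le 2\pi(1/a)/\ab .
\end{equation}
Let $\tau=(1-\|Q\|)^{-1}$, where $\|Q\|$ is the operator norm on the mean zero functions in $L^2(\mu)$. The corresponding norm for the chain of pairs $(Y_k,W_k)$ is at most $\|Q\|$.

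We use the following known facts. See \cite{BGVV} for (F1) and \cite{BGL} for (F2). As usual, $\Ent g=E\,g\log g-Eg\log Eg$.

\begin{itemize}
\item[(F1)] Marginals of log-concave functions are log-concave (Pr\'ekopa). For a log-concave random vector $\zeta$, a seminorm $\|\cdot\|$ and $t\ge1$, we have $P(\|\zeta\|>Ct\,E\|\zeta\|)\le e^{-t}$ (Borell).
\item[(F2)] If the density of $\zeta$ is $\varphi$ times a log-concave function, then $\Cov\zeta\le\Id$ and $Ee^{v\cdot(\zeta-E\zeta)}\le e^{|v|^2/2}$ for all $v$.
\item[(F3)] Let $\omega$ be a log-concave distribution on $\R^k$, $k\ge2$. The Poincar\'e inequality $\Var_\omega G\le C_P\int|\nabla G|^2d\omega$ holds with $C_P\le C\log k\,\|\Cov_\omega\|$ \cite{Kla}. If the support has diameter at most $\Delta$, then $C_P\le C\Delta^2$ and $\Ent_\omega G\le C\Delta^2\int|\nabla G|^2G^{-1}d\omega$ for $G>0$. (For the last two bounds, multiply $\omega$ by a Gaussian of variance $\Delta^2$ centred in the support, and apply the Bakry--\'Emery and Holley--Stroock theorems \cite{BGL}.)
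\item[(F4)] $\Var_\pi U\le d$, see \cite{FMW}.
\item[(F5)] The map $\Omega\mapsto\Phi^{-1}(P(Z\in\Omega))$ is concave under Minkowski combinations of convex sets \cite{Ehr}.
\item[(F6)] If $\omega$ is a log-concave distribution, $\Omega$ is a symmetric convex body and $t\ge1$, then $1-\omega(t\Omega)\le(1-\omega(\Omega))^{(t+1)/2}$ \cite{Gue}.
\item[(F7)] Let $(\xi_k)$ be a stationary Markov chain whose operator has norm at most $1-1/\tau$ on mean zero functions in $L^2$. If $|g|\le b$ and $\Var g\le s^2$, then with probability at least $1-2e^{-\ell}$,
\[
\Big|\frac1n\sum_{k=1}^ng(\xi_k)-Eg\Big|\le C\Big(s\sqrt{\tau\ell/n}+b\tau\ell/n\Big).
\]
This is Bernstein's inequality for Markov chains \cite{JSF}.
\end{itemize}

\section{Convergence of the Jump Chain}\label{sec:jump}

The Metropolis chain can be trapped in corners for a long time, but its jump chain cannot. For uniform distributions on convex bodies this is the idea behind the speedy walk of Kannan, Lov\'asz and Simonovits \cite{KLS}, whose mixing from a point was studied in \cite{LeeV}. We need a version for all log-concave targets and all step sizes. The proof adds a level variable, as in slice sampling and in \cite{KV}. It then uses a decomposition of variance and entropy that is familiar for Gaussian channels \cite{CE,KO}.

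\begin{thm}\label{thm:jump}
\begin{itemize}
\item[(i)] $\tau\le C\log(ed)\,(\|\Cov_\mu\|+d/\ab)$.
\item[(ii)] Let $\Delta\ge1$. Suppose that $\{p>0\}$ has diameter at most $2\Delta$ and that $U$ oscillates by at most $2\Delta$ on this set. Then $\tau\le C\Delta^2$, and for all $x\in\{p>0\}$ and $k\ge1$,
\[
\|Q^k(x,\cdot)-\mu\|_{tv}\le2\Delta e^{-c(k-1)/\Delta^2}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Let $u_*=1+\sup_{p>0}U$, possibly infinite. Let $\hat\nu$ be the distribution of triples $(x,u,y)$ with density proportional to
\begin{equation}\label{eq:lift}
\ind\{U(x)\le u\le u_*\}\,\exp\{-u-2(U(y)-u)_+\}\,\varphi(y-x).
\end{equation}
This density is log-concave. The integral over $u$ of the first two factors lies between $(1-e^{-1})\min\{p(x),p(y)\}$ and $2\min\{p(x),p(y)\}$. Hence the $(x,y)$-marginal of $\hat\nu$ has a density between $1/4$ and $4$ with respect to $\nu$. Let $\omega$ be the marginal of $w=(x,u)$, which is log-concave by (F1). The conditional law of $y$ given $w$ is
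\[
k_w(dy)\propto\exp\{-2(U(y)-u)_+\}\varphi(y-x)\,dy .
\]

For bounded $g$, the function $G(w)=k_wg$ is locally Lipschitz on $\R^{d+1}$, and almost everywhere
\[
\nabla_xG=\Cov_{k_w}(g(y),y),\qquad\partial_uG=\Cov_{k_w}\big(g(y),2\ind\{U(y)>u\}\big).
\]
Let $\zeta$ be either $v\cdot y$ with $|v|=1$, or $2\ind\{U(y)>u\}$. By (F2) and Hoeffding's lemma, $Ee^{t(\zeta-E\zeta)}\le e^{t^2/2}$ under $k_w$ for all real $t$. Therefore $\Cov(g,\zeta)^2\le\Var g$. For $g>0$, the variational formula for entropy also gives $\Cov(g,\zeta)^2\le2G\Ent g$. Thus
\begin{equation}\label{eq:grad}
|\nabla G|^2\le2\Var_{k_w}g,\qquad|\nabla G|^2/G\le4\Ent_{k_w}g .
\end{equation}
Let $C_P$ be the Poincar\'e constant of $\omega$. Since $G(w)$ is the best predictor of $g(y)$ given $w$, and $x$ is a function of $w$, we obtain
\begin{align*}
\tfrac14\Var_\mu g\le\Var_{\hat\nu}g(y)&=\int\Var_{k_w}g\,d\omega+\Var_\omega G\\
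&\le(1+2C_P)\int(g(y)-G(w))^2d\hat\nu\\
&\le4(1+2C_P)\int(g(y)-Qg(x))^2d\nu\\
&=4(1+2C_P)(\Var_\mu g-\Var_\mu Qg).
\end{align*}
It follows that $\tau\le32(1+2C_P)$.

To prove (i) we bound $\|\Cov_\omega\|$ and apply (F3). The covariance of $x$ under $\hat\nu$ is at most $4\Cov_\mu$. By (F4) and $\mu\le\pi/\ab$, we have $\int(U(x)-\pi U)^2d\hat\nu\le4d/\ab$. The integral of (\ref{eq:lift}) is at least $(1-e^{-1})\ab\|p\|_1$, and its integral against $(u-U(x))^2$ is at most $2\|p\|_1$. Hence $\Var_\omega u\le Cd/\ab$, and (i) follows.

In case (ii) the support of $\omega$ has diameter at most $C\Delta$, so $\tau\le C\Delta^2$ by (F3). Now repeat the last display for entropy. Replace $(s-t)^2$ by the nonnegative function $s\log(s/t)-s+t$, whose expectation is also minimized at $t=Es$. Use the second inequality in (\ref{eq:grad}) and the entropy inequality in (F3). The result is
\[
\Ent_\mu g\le C\Delta^2(\Ent_\mu g-\Ent_\mu Qg)
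\]
for all $g$ bounded away from $0$ and $\infty$. On $\{p>0\}$, the density of each $Q(x,\cdot)$ is within a factor $e^{4\Delta^2}$ of the uniform density, and so is the density of $\mu=\mu Q$. Hence $\KL(Q(x,\cdot)\,|\,\mu)\le8\Delta^2$. By reversibility, each further step applies $Q$ to the density with respect to $\mu$, and so multiplies this relative entropy by at most $1-c/\Delta^2$. Pinsker's inequality completes the proof.
\end{proof}

\section{Holding Times}\label{sec:hold}

The jump chain seldom visits states where $a$ is small, and yet such states could carry most of the mass of $\pi$. The next theorem rules this out. Part (i) says that the acceptance probability seen along the jump chain controls the true acceptance rate. By (\ref{eq:W}), part (ii) bounds the second moment of the holding times, with no dependence on the dimension.

\begin{thm}\label{thm:hold}
There are absolute constants $C_1\ge1$ and $C$ such that
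\begin{itemize}
\item[(i)] $\ab\ge(\mu(a)/2)^{C_1}$,
\item[(ii)] $\pi(1/a)\le\exp\{C\log^2(e/\ab)\}$,
\item[(iii)] $d\le(e/\ab)^C\|\Sigma\|$.
\end{itemize}
\end{thm}

Let $m(dx,dh)=\|p\|_1^{-1}e^{-h}dx\,dh$ on $\R^{d+1}$, let $\mathcal K=\{(x,h):U(x)\le h\}$, and put
\[
A(x,h)=P(x+Z\in\Omega_h).
\]
The restriction of $m$ to $\mathcal K$ is the law of $(X,U(X)+E)$, where $X\sim\pi$ and $E\sim\mathrm{Exp}(1)$ are independent. Therefore
\begin{equation}\label{eq:A}
a(x)=E\,A(x,U(x)+E),\qquad\int_{\mathcal K}A\,dm=\ab,\qquad\int_{\R^{d+1}}A\,dm=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hold}(i)]
By (F5), the function $\psi=-\Phi^{-1}(A)$, with values in $(-\infty,\infty]$, is convex on $\R^{d+1}$. By (F1), the nondecreasing functions
\[
F(r)=m(\psi\le r),\qquad G(r)=m(\mathcal K\cap\{\psi\le r\})
\]
are log-concave. Put $j=\Phi'F$. Then $\int j=\int\Phi(-\psi)\,dm=1$, so $j$ is a probability density. Let $s$ be its mean. By (F2), $j$ gives mass at most $e^{-r^2/2}$ to each of $(-\infty,s-r]$ and $[s+r,\infty)$, for $r\ge0$.

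If $\psi(x,h)>r$, then the convex set $\{y:\psi(y,h)\le r\}$ does not contain $x$. Hence $P(\psi(x+Z,h)>r)\ge1/2$. Integrating over $\mathcal K\cap\{\psi>r\}$ gives
\[
1-G(r)\le2\int_{\{\psi>r\}}A\,dm\le2\int_r^\infty j .
\]
In particular $G(s+2)\ge1/2$. Also $\ab\ge\Phi(-r)G(r)$ for every $r$, so that
\begin{equation}\label{eq:abar}
\ab\ge\Phi(-s-2)/2 .
\end{equation}

Let $t=\mu(a)=\pi(a^2)/\ab$ and $r_0=\sqrt{2\log(2/t)}\ge1$. By (\ref{eq:abar}) it suffices to prove that $s\le Cr_0$, and we may assume that $s+2>4r_0$. Since $\Phi(-r_0)\le t/2$, Jensen's inequality and (\ref{eq:A}) give
\[
t\ab\le\int_{\mathcal K}A^2dm\le t\ab/2+G(r_0).
\]
Thus $G(r_0)\ge e^{-r_0^2/2}\ab$. Let $\theta=r_0/(s+2-r_0)$. Log-concavity gives $G(2r_0)\ge G(r_0)^{1-\theta}/2$, and therefore
\[
G(r_0)\ge e^{-r_0^2/2}\Phi(-2r_0)G(2r_0)\ge e^{-Cr_0^2}G(r_0)^{1-\theta}.
\]
It follows that $G(r_0)\ge e^{-Cr_0(s+2)}$. On the other hand, $G\le F$ and $s>r_0+1$, so
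\[
G(r_0)\Phi'(r_0+1)\le\int_{r_0}^{r_0+1}j\le e^{-(s-r_0-1)^2/2}.
\]
Together these bounds give $(s-r_0-1)^2\le Cr_0(s+2)$, and hence $s\le Cr_0$.
\end{proof}

For part (ii) we first bound the reciprocal acceptance probability on a convex body by its Wills functional. A related use of volume growth, to count the trials of a rejection sampler, appears in \cite{KVZ}.

\begin{lemma}\label{lem:wills}
For every convex body $\Omega\subset\R^d$,
\[
\int_\Omega\frac{dx}{P(x+Z\in\Omega)}\le\int_{\R^d}e^{-\dist(y,\Omega)^2/36}\,dy .
\]
\end{lemma}

\begin{proof}
Let $A(y)=P(y+Z\in\Omega)$ and $S=-\log A$. Condition $N(y,\Id)$ on $\Omega$. Then $\nabla S(y)$ is $y$ minus the conditional mean, and $\nabla^2S(y)$ is $\Id$ minus the conditional covariance. Hence $|\nabla S(y)|\ge\dist(y,\Omega)$, and $0\le\nabla^2S\le\Id$ by (F2).

Fix $x\in\Omega$, and put $v=\nabla S(x)$ and $T(z)=S(x+z)-S(x)-v\cdot z$. The function $T$ is nonnegative and has a $1$-Lipschitz gradient. Therefore
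\begin{equation}\label{eq:T}
|\nabla T|^2\le2T,\qquad T(z+u)\le2T(z)+|u|^2 .
\end{equation}
Since $\Omega$ is convex and contains $x$, we have $EA(x+Z)=P(x+\sqrt2Z\in\Omega)\le A(x)$. Equivalently, $Ee^{-T(Z)-v\cdot Z}\le1$. Shifting $Z$ by $u$ and applying Jensen's inequality gives
\[
ET(Z+u)\ge-v\cdot u-|u|^2/2 .
\]
Take $u=-v/2$ and use (\ref{eq:T}). We get $3|v|^2/8\le2ET(Z)+|v|^2/4$, that is, $|v|^2\le16ET(Z)$. Consequently
\[
E\dist(x+Z,\Omega)^2\le E|\nabla T(Z)+v|^2\le36\,ET(Z)=36\big(ES(x+Z)-S(x)\big).
\]
By Jensen's inequality again,
\[
\frac1{A(x)}\le E\,\frac{e^{-\dist(x+Z,\Omega)^2/36}}{A(x+Z)} .
\]
Integrate over $x\in\Omega$, and note that $\int_\Omega Eg(x+Z)\,dx=\int g(y)A(y)\,dy$ for $g\ge0$.
\end{proof}

For a centred ellipsoid $\mathcal E$ and $\rho\ge0$, put
\[
H_{\mathcal E}(\rho)=\|p\|_1^{-1}\int e^{-h}\vol(\Omega_h+\rho\mathcal E)\,dh .
\]

\begin{lemma}\label{lem:growth}
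For all $\rho\ge0$ we have $H_B(\rho)\le\exp\{C(1+\rho)\log(1/\ab)\}$.
\end{lemma}

\begin{proof}
Write $\ell_0=\log(1/\ab)$. The function
\[
\vartheta(z)=\|p\|_1^{-1}\int\min\{p(x),p(x+z)\}\,dx=\|p\|_1^{-1}\int e^{-h}\vol(\Omega_h\cap(\Omega_h-z))\,dh
\]
is even and log-concave, and $\vartheta\le\vartheta(0)=1$. Let $\xi$ have the density $\vartheta\varphi/\ab$, and let $\Gamma=\Cov\xi$ have eigenvalues $g_1,\dots,g_d$. Then
\begin{equation}\label{eq:split}
\ell_0=\KL(\xi\,|\,Z)+E[-\log\vartheta(\xi)],
\end{equation}
and both terms are nonnegative. The first term is at least $\frac12\sum_i(g_i-1-\log g_i)$, because the Gaussian maximizes entropy for a given covariance. Hence
\begin{equation}\label{eq:thin}
\sum_{i:\,g_i<1/2}\log(1/g_i)\le C\ell_0 .
\end{equation}

We use two classical formulas for a convex body $\Omega$ with outer normal $\mathbf n$ (see \cite{Sch}). At $0+$, the derivative of $s\mapsto\vol(\Omega\cap(\Omega-sz))$ is $-\frac12\int_{\partial\Omega}|z\cdot\mathbf n|$. For $\mathcal E=\Gamma^{1/2}B$, the derivative of $\rho\mapsto\vol(\Omega+\rho\mathcal E)$ is $\int_{\partial\Omega}|\Gamma^{1/2}\mathbf n|$.

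By log-concavity, $-\log\vartheta(z)\ge(1-\vartheta(sz))/s$ for $0<s\le1$. Letting $s\to0$ and using Fatou's lemma, we get
\[
-\log\vartheta(z)\ge\frac1{2\|p\|_1}\int e^{-h}\int_{\partial\Omega_h}|z\cdot\mathbf n|\,dh .
\]
Since $\xi$ is centred and log-concave, (F1) gives $E|\xi\cdot\mathbf n|\ge c|\Gamma^{1/2}\mathbf n|$. The function $H_{\mathcal E}$ is a polynomial with nonnegative coefficients, by Steiner's formula, and can be differentiated under the integral. Thus (\ref{eq:split}) yields $H_{\mathcal E}'(0)\le C\ell_0$. As $H_{\mathcal E}$ is log-concave by (F1) and $H_{\mathcal E}(0)=1$, we conclude that $H_{\mathcal E}(\rho)\le e^{C\ell_0\rho}$.

It remains to replace $\mathcal E$ by $B$. Let $B'$ be the unit ball in the span of the eigenvectors with $g_i\ge1/2$, and $B''$ the unit ball in the orthogonal complement. Then $B\subset B'+B''$ and $B'\subset\sqrt2\mathcal E$. By the usual volume argument and (\ref{eq:thin}), $B''$ is covered by at most $\prod_{g_i<1/2}(3/\sqrt{g_i})\le e^{C\ell_0}$ translates of $\mathcal E$. So $B$ is covered by $e^{C\ell_0}$ translates of $3\mathcal E$, and $H_B(\rho)\le e^{C\ell_0}H_{\mathcal E}(3\rho)$.
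\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hold}(ii) and (iii)]
By (\ref{eq:A}) and Jensen's inequality, $\pi(1/a)\le\int_{\mathcal K}A^{-1}dm$. Applying Lemma \ref{lem:wills} to each $\Omega_h$, and then Lemma \ref{lem:growth}, we obtain
\[
\pi(1/a)\le\int_0^\infty\frac\rho{18}e^{-\rho^2/36}H_B(\rho)\,d\rho\le\exp\{C\log^2(e/\ab)\}.
\]
For (iii), let $b$ be the mean of $\pi$ and $R=2\sqrt{\tr\Sigma}$, so that $\pi(b+RB)\ge3/4$. If $\Omega\subset b+RB$ is convex, then $\Omega+B$ contains a translate of $(1+1/R)\Omega$. Hence $H_B(1)\ge\frac34(1+1/R)^d$. By Lemma \ref{lem:growth}, $d\log(1+1/R)\le y$ with $y=C\log(e/\ab)$. So $1/R\le e^{y/d}-1\le e^{2y}/d$, and $\|\Sigma\|\ge R^2/(4d)\ge de^{-4y}/4$.
\end{proof}

\section{$(\eps-\alpha)$-Approximation}\label{sec:main}

For $n\ge1$ define
\begin{align*}
\hat I_n&=\frac{\sum_{k=2n}^{3n-1}W_kf(Y_k)}{\sum_{k=2n}^{3n-1}W_k},\qquad\qquad V_n=\frac1n\sum_{k=2n}^{3n-1}W_k^2,\\
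D_n&=1+\max_{n\le k\le3n}\max\big\{|Y_k-Y_n|,\,|U(Y_k)-U(Y_n)|\big\},\\
\Lambda_n&=d+\big\|\text{empirical covariance matrix of }Y_{2n},\dots,Y_{3n-1}\big\|,
\end{align*}
where the empirical covariance is normalized by $1/n$. The estimator $\hat I_n$ is the ordinary average of $f(X_t)$ along one walk, after a burn-in of $2n$ accepted moves. Given $\alpha\in(0,1)$ and a constant $C_0$, put
\begin{gather*}
L_n=\log(end/\alpha),\qquad K_n=\exp\{C_0\log^2(eV_n)\},\\
|f|_n=\sup_x|f(x)|\exp\Big\{-\frac{|x-Y_n|}{K_nD_nL_n}\Big\},\qquad\eps_n=K_nL_n|f|_n\sqrt{\Lambda_n/n}.
\end{gather*}
We call $n$ \emph{certified} if $n\ge K_nD_n^2L_n^4$. All these quantities are functions of $f$ and of the output. Note that $|f|_n\le\|f\|_\infty$, and that $|f|_n$ is finite for every $f$ of polynomial growth.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that, under Assumption \ref{ass}, for every $d\ge1$, every $f\in L^1(\pi)$ and every $\alpha\in(0,1)$,
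\[
P\big(|\hat I_n-I|>\eps_n\text{ for some certified }n\big)\le\alpha .
\]
\end{thm}

\begin{proof}
Fix $n$ and condition on $Y_n=z$. For positive integers $D$ and $v$ put
\[
\ell=10L_n,\qquad\beta=(8\sqrt v)^{-C_1},\qquad\Delta=32D\ell/\beta,\qquad F=\sup_x|f(x)|e^{-|x-z|/\Delta}.
\]
Call the pair $(D,v)$ admissible if $n\ge C_2\Delta^2\ell^2$. We claim that, for sufficiently large absolute constants $C_2$ and $C_3$ and every admissible pair, the event
\begin{equation}\label{eq:bad}
D_n\le D,\qquad V_n\le v,\qquad|\hat I_n-I|>e^{C_3\log^2(ev)}\ell F\sqrt{\Lambda_n/n}
\end{equation}
has conditional probability at most $7e^{-\ell}$.

The claim implies the theorem. Indeed, let $C_0$ be large, let $n$ be certified, and take $D=\lceil D_n\rceil$ and $v=\lceil V_n\rceil$. This pair is admissible, and $\Delta\le K_nD_nL_n$, so that $F\le|f|_n$. Hence $|\hat I_n-I|>\eps_n$ implies (\ref{eq:bad}). Admissible pairs satisfy $D,v\le n$, and $\sum_n7n^2e^{-10L_n}\le\alpha$. We now prove the claim, and may assume that $F<\infty$.

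\medskip
\emph{Step 1. Confining the chain to a box.} Let $S_r=\{x:|x-z|\le r,\ |U(x)-U(z)|\le r\}$, and define
\[
U'(x)=\begin{cases}\max\{U(x),U(z)-\Delta\},&\text{if }|x-z|\le\Delta\text{ and }U(x)\le U(z)+\Delta,\\ \infty,&\text{otherwise.}\end{cases}
\]
Then $U'\ge U$, and $U'=U$ on $S_\Delta$. The function $U'$ is convex and lower semicontinuous. Its domain contains a small homothetic copy, with centre $z$, of any ball on which $U$ is bounded. So $p'=e^{-U'}$ satisfies Assumption \ref{ass} and the hypotheses of Theorem \ref{thm:jump}(ii). We mark all objects attached to $p'$ with a prime.

Run the Metropolis chains for $p$ and $p'$ from $z$ with the same variables $Z_t$ and $E_t$. At a common state in $S_\Delta$ they treat a proposal in $S_\Delta$ in the same way, and any proposal rejected for $p$ is also rejected for $p'$. So they agree until the chain for $p$ leaves $S_\Delta$. On $\{D_n\le D\}$ they therefore produce the same pairs $(Y_k,W_k)$ for $n\le k<3n$.

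By admissibility and Theorem \ref{thm:jump}(ii), $\|Q'^n(z,\cdot)-\mu'\|_{tv}\le e^{-\ell}$. At the cost of probability $e^{-\ell}$, we may thus assume that $(Y_k,W_k)_{2n\le k<3n}$ is the \emph{stationary} chain for $p'$. It remains to bound by $6e^{-\ell}$ the probability that all these $Y_k$ lie in $S_D$ and that the last two conditions in (\ref{eq:bad}) hold.

\medskip
\emph{Step 2. The acceptance rate.} If $V_n\le v$, then at least three quarters of the $W_k$ are at most $2\sqrt v$. Recall that $\tau'\le C\Delta^2$. If either $P(W_k\le2\sqrt v)\le1/2$ or $\mu'(S_D)\le1/2$, then (F7), applied to the corresponding indicator, bounds our probability by $2e^{-\ell}$. So we may assume that
\[
P(W_k\le2\sqrt v)>1/2,\qquad\mu'(S_D)>1/2 .
\]
Since $P(W_k\le w\,|\,Y_k)\le w\,a'(Y_k)$, we get $\mu'(a')\ge1/(4\sqrt v)$. Theorem \ref{thm:hold} and (\ref{eq:W}) now give
\begin{equation}\label{eq:J}
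\ab'\ge\beta,\qquad J:=EW_k^2\le\exp\{C\log^2(ev)\}.
\end{equation}
Moreover $\pi'(S_D)\ge\ab'\mu'(S_D)\ge\beta/2$.

\medskip
\emph{Step 3. The mass outside the box.} Let $M(r)$ be the mass that the log-concave distribution $m|_{\mathcal K}$ of Section \ref{sec:hold}, formed from the original $p$, gives to
\[
B_r=\{(x,h):|x-z|\le r,\ |h-U(z)|\le r\}.
\]
The sets $B_r$ are dilates of a symmetric convex body about its centre. From the definitions,
\[
M(\Delta)\le\frac{\|p'\|_1}{\|p\|_1},\qquad M(2D)\ge(1-e^{-1})\,\pi'(S_D)\frac{\|p'\|_1}{\|p\|_1}\ge\frac\beta4M(\Delta).
\]
We show that $M(2D)\ge\beta/8$. If not, then by continuity $M(2D)=\beta M(R)/8$ for some $R>\Delta$. Applying (F6) to the normalized restriction of $m|_{\mathcal K}$ to $B_R$ gives
\[
1-M(\Delta)/M(R)\le(1-\beta/8)^{\Delta/(4D)}\le e^{-\ell}<1/2 .
\]
Then $M(\Delta)>4M(2D)/\beta$, which is a contradiction. So $M(2D)\ge\beta/8$, and (F6) applied to $m|_{\mathcal K}$ itself yields
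\[
1-M(s)\le e^{-\ell s/\Delta},\qquad s\ge2D .
\]
This has two consequences. First, $\pi(|x-z|>s)\le e^{-\ell s/\Delta}$ for $s\ge2D$, and since $\ell\ge10$ we get $\pi f^2\le CF^2$. Second, since $p'\le p$, the measure $\pi$ is the sum of a multiple of $\pi'$ and a nonnegative measure of mass at most $e^{-\ell}$. Let $I'=\pi'f$. As $|f|\le eF$ on the support of $\pi'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bias}
|I-I'|\le CFe^{-\ell/2}\le CF/\sqrt n .
\end{equation}

\medskip
\emph{Step 4. The relaxation time.} Let $\lambda=\|\Cov_{\mu'}\|$. By Theorem \ref{thm:jump}(i) and (\ref{eq:J}), $\tau'\le C\ell(\lambda+d/\beta)$. We show that, outside an event of probability $4e^{-\ell}$,
\begin{equation}\label{eq:tau}
\tau'\le C\ell\Lambda_n/\beta .
\end{equation}
This is clear if $\lambda\le d/\beta$. Otherwise $\tau'\le C\ell\lambda$, and admissibility gives $\tau'\ell/n\le C\lambda/(C_2\Delta^2)$. Let $\zeta$ be the centred coordinate along a top eigenvector of $\Cov_{\mu'}$. Then $|\zeta|\le2\Delta$, $E\zeta^2=\lambda\le4\Delta^2$ and $\Var\zeta^2\le4\Delta^2\lambda$. Apply (F7) to $\zeta^2$ and to $\zeta$. If $C_2$ is large, then outside an event of probability $4e^{-\ell}$ the empirical mean of $\zeta^2$ is at least $3\lambda/4$, and that of $\zeta$ is at most $\sqrt\lambda/2$ in absolute value. Hence $\Lambda_n\ge\lambda/2$, which proves (\ref{eq:tau}).

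\medskip
\emph{Step 5. The error.} Let $b=\sqrt{n/(\tau'\ell)}$ and $g(y,w)=(f(y)-I')\min\{w,b\}$. By (\ref{eq:W}), the variable $(f(Y_k)-I')W_k$ has mean zero. Since $(w-b)_+\le w^2/b$, we have $|Eg|\le CFJ/b$, and on $\{V_n\le v\}$,
\[
\frac1n\sum_k\big|(f(Y_k)-I')W_k-g(Y_k,W_k)\big|\le CFv/b .
\]
Also $|g|\le CFb$ and $\Var g\le CF^2J$. By (F7), outside an event of probability $2e^{-\ell}$ the empirical mean of $g$ is within $CF\sqrt J/b$ of $Eg$. Since $\sum_kW_k\ge n$, we conclude that
\[
|\hat I_n-I'|\le CF(J+v)\sqrt{\tau'\ell/n}.
\]
Together with (\ref{eq:J}), (\ref{eq:bias}) and (\ref{eq:tau}), this contradicts the last condition in (\ref{eq:bad}) if $C_3$ is large. The exceptional events of Steps 4 and 5 have total probability at most $6e^{-\ell}$, and the claim follows.
\end{proof}

Theorem \ref{thm:main} holds for all $n$ at once, so it may be used at a stopping time.

\begin{alg}\label{alg}
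Run the Metropolis algorithm. Let $N$ be the first certified $n$ with $\eps_n\le\eps$. Stop after $3N$ accepted moves and return $\hat I_N$.
\end{alg}

By Theorem \ref{thm:main}, $P(N<\infty,\ |\hat I_N-I|>\eps)\le\alpha$. We show next that $N$ is finite almost surely for bounded $f$ and for $f$ of polynomial growth. Algorithm \ref{alg} then satisfies (\ref{eq:goal}).

\section{The Total Simulation Cost}\label{sec:cost}

Let $n_0(\delta)$ be the first $n$ with $\|\mathcal L(Y_n)-\mu\|_{tv}\le\delta$. This is the true burn-in time of the jump chain from the given start, and the algorithm does not know it. It is finite, because $Q(x,\cdot)\ll\mu$ and $\tau<\infty$.

\begin{thm}\label{thm:cost}
Let $|f|\le1$ and $\eps,\delta\in(0,1)$, and put $\kappa=\|\Sigma\|/\eps^2+\tr\Sigma/\eps$. With probability at least $1-4\delta$,
\[
N\le n_0(\delta)+K\kappa\log^6(2+\kappa/\alpha),
\]
where $K$ depends only on $\delta$ and on a lower bound for the acceptance rate $\ab$.
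\end{thm}

\begin{proof}
We write $K$ for various constants of this kind. By Theorem \ref{thm:hold}(iii), $d\le K\|\Sigma\|$. Fix $n\ge n_0(\delta)$. At the cost of probability $\delta$ we may assume that $(Y_k,W_k)_{k\ge n}$ is stationary. Each of the following three bounds then fails with probability at most $\delta$.

First, $V_n\le K$, and hence $K_n\le K$. This follows from (\ref{eq:W}), Theorem \ref{thm:hold}(ii) and Markov's inequality.

Second, $D_n\le KL_n\sqrt{\tr\Sigma}$. Indeed, for $X\sim\pi$ the vector $(X,U(X)+E)$ is log-concave, and by (F4) its covariance has trace at most $\tr\Sigma+d+1$. Now use (F1), the exponential tail of $E$, the inequality $\mu\le\pi/\ab$ and a union bound over $k$.

Third, $\Lambda_n\le K\|\Sigma\|+K\tr\Sigma\sqrt{\|\Sigma\|L_n/n}$. To see this, let $b$ be the mean of $\pi$. The empirical covariance is dominated by the matrix $n^{-1}\sum_k(Y_k-b)(Y_k-b)^T$, whose expectation is at most $\Sigma/\ab$. The sum of the variances of its entries is at most
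\[
\frac{2\tau}n\int|y-b|^4\mu(dy)\le\frac{K\tau(\tr\Sigma)^2}n,
\]
and $\tau\le KL_n\|\Sigma\|$ by Theorem \ref{thm:jump}(i). Chebyshev's inequality for the Frobenius norm gives the bound.

Now $\tr\Sigma\le\kappa$, $\|\Sigma\|\le\eps^2\kappa$ and $\|\Sigma\|^{1/2}\tr\Sigma\le\eps^2\kappa^{3/2}$. So the three bounds imply that $n$ is certified and $\eps_n\le\eps$ whenever $n\ge K\kappa L_n^6$. Since $d\le K\kappa$, this last inequality holds for all $n\ge K\kappa\log^6(2+\kappa/\alpha)$, after enlarging $K$.
\end{proof}

\begin{remark}
Letting $\delta\to0$ shows that $N<\infty$ almost surely for bounded $f$. The same is true if $f$ has polynomial growth. The argument for $D_n$ also bounds $|Y_n-b|$, so on the same event $|f|_n$ is at most a constant times a power of $L_n$. The cost is counted in accepted moves, each of which takes $1/\ab$ steps on average in equilibrium.
\end{remark}

The central limit theorem suggests that $\sigma_f^2/\eps^2$ steps are needed, where $\sigma_f^2$ is the asymptotic variance of the Metropolis average. The next result shows that the leading term of Theorem \ref{thm:cost} has this order, up to logarithms, for the worst bounded $f$.

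\begin{prop}\label{prop:var}
Under Assumption \ref{ass},
\[
c\|\Sigma\|-1\le\sup_{|f|\le1}\sigma_f^2\le\exp\{C\log^2(e/\ab)\}\,\log(ed)\,\|\Sigma\| .
\]
\end{prop}

\begin{proof}
Let $\mathcal D(g)=\frac12E_\pi(g(X_1)-g(X_0))^2$. By reversibility and the spectral theorem,
\[
\sigma_f^2+\Var_\pi f=2\sup_{g\in L^2(\pi)}\{2\Cov_\pi(f,g)-\mathcal D(g)\}.
\]
We have $\mathcal D(g)=\ab\langle g,g-Qg\rangle_\mu\ge\ab\Var_\mu g/\tau$. For $|f|\le1$, the Cauchy--Schwarz inequality gives
\[
\Cov_\pi(f,g)\le2\pi|g-\mu g|\le2\big(\ab\,\pi(1/a)\Var_\mu g\big)^{1/2}.
\]
Hence $\sigma_f^2\le8\tau\pi(1/a)$. The upper bound follows from Theorems \ref{thm:jump}(i) and \ref{thm:hold}, since $\Cov_\mu\le\Sigma/\ab$.

For the lower bound, take the standardized coordinate along a top eigenvector of $\Sigma$, and let $f$ be its truncation to $[-1,1]$. A standardized log-concave variable has a density bounded by $1$ and has mass at least $1/e$ on each side of zero \cite{LV}. So $\Var_\pi f\ge c$. Also $\mathcal D(f)\le1/(2\|\Sigma\|)$. Taking for $g$ the best multiple of $f$ gives $\sigma_f^2\ge2(\Var_\pi f)^2/\mathcal D(f)-1$.
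\end{proof}

\section{Examples}\label{sec:ex}

Assumption \ref{ass} covers every proper posterior in logistic, probit or Poisson regression with a log-concave prior. The prior may be flat, nonsmooth or restricted to a convex set. Algorithm \ref{alg} applies to all these models with no further analysis. We give two examples in which its cost is explicit, for $|f|\le1$, beyond burn-in and up to logarithms.

\begin{ex}
Let $\pi=N(0,\Id)$, with proposal covariance $2.38^2\Id/d$. The acceptance rate is bounded below uniformly in $d$ \cite{RGG}, and $\Sigma$ is of order $d\,\Id$ in units of the proposal. The cost is of order $d/\eps^2+d^2/\eps$.
\end{ex}

\begin{ex}
Let $\pi$ be uniform on $[0,1]^d$, with proposal covariance $\Id/d^2$. Then $\ab\ge(1-\sqrt{2/\pi}/d)^d\ge c$ and $\Sigma=d^2\Id/12$. The cost is of order $d^2/\eps^2+d^3/\eps$. At a vertex the acceptance probability is at most $2^{-d}$, so any geometric convergence rate $\gamma$ for this chain satisfies $1/(1-\gamma)\ge2^d$. The bounds of \cite[Ch.~5]{Lat} contain this factor, whatever drift function is used.
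\end{ex}

Some restriction on the shape of the target is necessary, and unimodality is not enough. The argument is the familiar one of a hidden region of mass (cf.\ \cite{Gey}).

\begin{prop}
Let $d=1$, $X_0=0$, $f=\ind_{[-1,1]}$ and $\eps=\alpha=1/4$. No rule that sees only the run and the values of $p$ at the proposed points can stop almost surely and satisfy (\ref{eq:goal}) for every unimodal $p$.
\end{prop}

\begin{proof}
Let $p_0(x)=e^{-x^2/2}$. Choose $\eta>0$ so small that, with probability at least $0.9$, the rule stops for $p_0$ before any point with $p_0<\eta$ is proposed. On this event it returns the same answer for the unimodal function $p_1=\max\{p_0,\eta\ind_{[-R,R]}\}$. We have $I>0.68$ for $p_0$, and $I<0.1$ for $p_1$ if $R$ is large. So for one of the two targets the error exceeds $1/4$ with probability at least $0.45$.
\end{proof}

\section{Concluding Remarks}

On log-concave targets, the quantities that practitioners already monitor suffice for a rigorous fixed-width guarantee. These are the trace, the log-density and the rejections. The following limitations remain.

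\begin{itemize}
\item The rule is explicit up to the single absolute constant $C_0$, which we have not evaluated. The value produced by our proof would be far too large for routine use. We have not optimized the powers of $L_n$ or the dependence on $V_n$ either.
\item The width $\eps_n$ is sharp, in the sense of Proposition \ref{prop:var}, for the worst bounded integrand. It does not adapt to a particular $f$ with small asymptotic variance. We have not shown that the lower order term $\tr\Sigma/\eps$ is necessary.
\item We do not claim a faster method for log-concave integration than those based on rounding and annealing. The result certifies the unmodified algorithm, however it was tuned and started.
\item We leave open the analogous question for Gibbs samplers, and for posteriors that are not log-concave, such as the hierarchical model of \cite[Ch.~5]{Lat}.
\end{itemize}

\end{document}
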